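\documentclass[nofootinbib,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Srel}{S_{\rm rel}}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{QNEC-Preserving IR Regulators Beyond Holography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leichenauer argued that in holographic theories the QNEC survives two IR regulators for the entropy, a finite region and a box, and checked the box in one example. We prove that both regulators preserve the QNEC in any dimension and in any field theory obeying standard algebraic axioms, for states that need only be locally regular. The reason is that the QNEC is local: it holds for any region that agrees with a null cut near the deformation, whatever the region, state or dynamics may be farther away. Earlier algebraic proofs require a complete null cut and a globally normal state. We also show that the finite-region limit exists, and that every box limit lies between the finite-region limits for the region and for its complement. An example shows that these bounds are sharp.
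\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The quantum null energy condition (QNEC) bounds the null energy by a second variation of the entropy~\cite{QFC}. When a cut of a null plane is displaced along the generators by $\lambda f(y)$, it reads
\be\label{eq-qnec}
\frac{d^2S}{d\lambda^2}\le 2\pi\int d^{d-2}y\,f^2\langle T_{vv}\rangle .
\ee
For an unbounded region in a thermal state $S$ is infinite, and Ishibashi, Maeda, and Mefford found that subtracting this infinity can spoil the inequality~\cite{IMM}. Leichenauer replied that, in holographic theories, it survives if one either bounds the region or encloses the theory in a box~\cite{Leichenauer}. He tested the box in one black hole geometry, leaving open its general validity and the extension beyond holography.

The most general proofs of the QNEC do not settle these questions. They use operator algebras, beginning with the proof by Ceyhan and Faulkner~\cite{CF} of a conjecture of Wall~\cite{WallAnt}; see also~\cite{HL}. Faulkner has recently removed their finite-energy assumption and allowed the reference state to be a weight~\cite{Faulkner}. All of these proofs have two global requirements. The region must be an entire side of a cut of a Killing horizon, which excludes both regulators. The state must also be normal in the reference representation, which for the vacuum excludes thermal states in infinite volume. The other known proofs apply to particular classes of theories and rely on holography or the replica trick~\cite{BFKLW,KL,BFKW}.

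Here we remove both requirements. Theorem~\ref{thm-local} shows that the QNEC needs hypotheses on the shape of the region and the regularity of the state only inside a ball around the deformation. So both regulators preserve it exactly, before any limit is taken. Theorem~\ref{thm-ir} then describes the limits:
\begin{itemize}
\item {\bf Finite regions} give a limit that obeys the QNEC and is independent of how the region is exhausted.
\item {\bf Boxes} give limits that obey the QNEC but need not be unique. They lie between the finite-region limits for the region and for its complement.
\end{itemize}

Several of our tools have precedents. Wall stressed that the entropy derivative is monotone under operations on one side of the cut~\cite{WallAnt}. Kudler-Flam's proof of the entropic $c$-theorem defines entropy differences by a supremum over probes. Rashkov reviews that work and applies the QNEC to a two-dimensional wedge together with a separated diamond in the vacuum~\cite{Rashkov}. Liu and van Luijk use matrix subalgebras to relate conditional mutual information to Haag duality~\cite{LvL}. The new step here is Lemma~\ref{lem-swap}, which lets us \emph{remove} part of a wedge, right up to the entangling surface, and put an arbitrary system in its place.

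\section{Generalities}\label{sec-gen}

\subsection{The Setting}

Let $v$ be an affine parameter on a null plane and $y$ the transverse coordinates. Consider the cuts $v=\gamma(y)+\lambda f(y)$, with $\gamma$ bounded and $f\ge0$ compactly supported. Let $W_\lambda$ be the side of the cut toward increasing $v$, and $M_\lambda$ its von Neumann algebra.

For $0\le\lambda\le1$ the cuts sweep out a bounded null strip. On a Cauchy surface containing these cuts, choose a ball $D$ with the strip in its interior. Let $B_\lambda$ and $C$ be the parts of $W_\lambda$ inside and outside $D$. We use the same letters for the algebras of these regions.

We write $X'$ for a commutant and $X\vee Y$ for the algebra generated by $X$ and $Y$. Hilbert spaces are separable. A \emph{matrix algebra} is a unital copy of the $k\times k$ matrices, and an algebra is \emph{hyperfinite} if an increasing sequence of matrix algebras generates it. We assume the following in the vacuum representation $\mathcal H$.
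\begin{itemize}
\item[(A1)] The $M_\lambda=U_\lambda M_0U_\lambda^*$ decrease with $\lambda$, where $U_\lambda=e^{i\lambda P}$ and $P\ge0$. The vacuum $\Omega$ is $U_\lambda$-invariant, and is cyclic and separating for $M_0$.
\item[(A2)] For $0\le\lambda\le1$, $M_\lambda=B_\lambda\vee C$ and $B_\lambda=M_\lambda\cap C'$.
\item[(A3)] $C$ is hyperfinite, and $D\supset B_0$ is a hyperfinite type III factor.
\end{itemize}
Axiom (A1) is the input to all the algebraic proofs. Axiom (A3) is the usual structure of local algebras~\cite{BDF}. Axiom (A2) states additivity and duality across the surface of the ball. It holds in two dimensions for strongly additive conformal nets and for Haag-dual theories with split wedges~\cite{Mueger}. In general we adopt it as an axiom, as one does implicitly when applying strong subadditivity to adjacent regions.

Let $\omega$ be the vacuum state and $\Srel(\psi\|\omega;X)$ Araki's relative entropy on $X$. We use two known consequences of (A1). First, by Borchers' theorem~\cite{Borchers}, $U_\lambda$ and the vacuum modular groups $\Delta_\lambda^{it}$ of $M_\lambda$ generate a representation of the $ax+b$ group, with
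\be\label{eq-borchers}
\Delta_\lambda^{it}=U_{\lambda(1-e^{-2\pi t})}\,\Delta_0^{it}.
\ee
Second, there is the \emph{wedge QNEC}~\cite[Theorem~1]{Faulkner}: if $\psi$ is normal and $\Srel(\psi\|\omega;M_0)<\infty$, then $\Srel(\psi\|\omega;M_\lambda)$ is convex for $\lambda\ge0$. This also applies to $M_\lambda\otimes Q$ for any matrix algebra $Q$, with reference $\omega\otimes\Tr$, since that family satisfies (A1) as well.

By a \emph{system} we mean any Hilbert space carrying a normal representation of $D$, with a unit vector $\Phi$ whose state we call $\phi$. It could be a purified thermal state, a theory in a box, or a spacetime that is flat only near $D$. A region $O_\lambda$ that agrees with $W_\lambda$ inside $D$ has algebra $B_\lambda\vee R$. Here $R\subset D'$ describes the rest of the region, and may be any hyperfinite algebra.

\subsection{Conditional Entropy}

We need a cutoff-free way to compare the entropy variations of two regions. For a $k\times k$ matrix algebra $N$ commuting with $X$, define
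\be
H(N|X)=-\Srel(\phi\|\phi_X\otimes\Tr;X\otimes N),
\ee
where $\phi_X$ is the restriction of $\phi$ to $X$. This lies in $[-\log k,\log k]$ and decreases as $X$ grows. The conditional expectation property of relative entropy~\cite{OP} gives
\be\label{eq-chain}
\Srel(\phi\|\chi\otimes\Tr;X\otimes N)=\Srel(\phi\|\chi;X)-H(N|X)
\ee
for every normal positive functional $\chi$ on $X$. In particular,
\be\label{eq-chainH}
H(N_1\vee N_2|X)=H(N_1|X)+H(N_2|X\vee N_1)
\ee
for commuting $N_1$ and $N_2$. The next lemma is familiar for density matrices; see~\cite{BGR} for general dualities of this kind.

\begin{lemma}\label{lem-H}
In a vector state, $H(N|X)=-H(N|X'\cap N')$. Moreover, $H(N|X)$ is norm-continuous in the state, and continuous along increasing or decreasing sequences of algebras $X$.
\end{lemma}

\begin{proof}
Write the Hilbert space as $\mathcal K\otimes\mathbb C^k$, with $N$ acting on the second factor. Then $X$ and $Y=X'\cap N'$ are mutual commutants on $\mathcal K$. Cutting down by the supports of $\phi_X$ and $\phi_Y$ changes neither conditional entropy, so assume both are faithful. In terms of Connes' spatial derivative~\cite{Connes,OP},
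\begin{align}
H(N|X)&=\langle\Phi,\log\Delta(\phi_X\otimes\Tr/\phi_Y)\,\Phi\rangle\nonumber\\
&=\langle\Phi,[\log\Delta(\phi_X/\phi_Y)\otimes1]\,\Phi\rangle .
\end{align}
Since $\Delta(\phi_Y/\phi_X)=\Delta(\phi_X/\phi_Y)^{-1}$, exchanging $X$ and $Y$ reverses the sign.

Relative entropy converges along increasing sequences of algebras~\cite{OP}. If $X$ decreases then $Y$ increases, so duality gives the decreasing case.

If states on $X\otimes N$ converge in norm, so do their vector representatives in the natural cone. Along this sequence $H(N|X)$ and $H(N|Y)$ are upper semicontinuous, because relative entropy is lower semicontinuous. Their sum vanishes, so both converge.
\end{proof}

Now let $X=(X_\lambda)$ be a decreasing family, and let $R$ commute with $X_0$. A \emph{probe} of $R$ is a unital completely positive map $\theta$ from a matrix algebra $Q$ into $R$. It defines the state $x\otimes a\mapsto\langle\Phi,x\theta(a)\Phi\rangle$ on $X_0\otimes Q$, whose conditional entropy we denote by $H(\theta|X_\lambda)$. For $\lambda\le\mu$ set
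\begin{align}
I_{\lambda\mu}(\theta|X)&=H(\theta|X_\mu)-H(\theta|X_\lambda)\ge0,\nonumber\\
I_{\lambda\mu}(R|X)&=\sup_\theta I_{\lambda\mu}(\theta|X).
\end{align}
We often omit the subscripts. When density matrices exist,
\be\label{eq-cmi}
I(R|X)=\delta S(XR)-\delta S(X),
\ee
where $\delta S$ is the entropy at $\mu$ minus the entropy at $\lambda$. So $I$ is the conditional mutual information between $R$ and the strip swept out by the cut.

\begin{lemma}\label{lem-I}
(a) For a matrix algebra $R$, the identity probe attains the supremum.

(b) If $R_n$ increases to $R$, every probe of $R$ is a pointwise strong limit of probes of $R_n$, and $I(R_n|X)$ increases to $I(R|X)$.

(c) For commuting hyperfinite $E,F\subset X_0'$,
\be
I(E\vee F|X)=I(E|X)+I(F|X\vee E).
\ee

(d) Let matrix algebras $N_n$ increase to $F\subset X_0'$, and suppose $(X_\lambda\vee F)\cap F'=X_\lambda$. Then $L^n_\lambda=(X_\lambda\vee F)\cap N_n'$ decreases to $X_\lambda$, and $I(N_n|L^n)\to I(F|X)$.

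(e) Let $\Phi$ and $\Psi$ give the same state in two normal representations of an algebra $Z$. Then every probe of $Z'$ in the first defines the same state on $Z\otimes Q$ as some probe of $Z'$ in the second.
\end{lemma}

\begin{proof}
For matrix algebras and identity probes, (c) follows from~\eqref{eq-chainH}. So discarding a tensor factor of $R$ cannot increase $I$. By Stinespring's theorem every probe of a matrix algebra is an isometric embedding followed by such a discarding. This proves (a).

For (b), apply Kaplansky's density theorem to the positive Choi matrix $[\theta(e_{ij})]$. This gives uniformly bounded completely positive maps $\theta_n$ into $R_n$ that converge strongly to $\theta$. With $b_n=\max(\theta_n(1),1)^{-1/2}$ and $\tau$ the normalized trace, the maps
\be
a\mapsto b_n\theta_n(a)b_n+\tau(a)\,[1-b_n\theta_n(1)b_n]
\ee
are probes with the same limit. The states they define converge in norm, so Lemma~\ref{lem-H} applies.

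For (c), start from the identity for generating matrix algebras $E_m$ and $F_n$. Let $m\to\infty$ using (b) and Lemma~\ref{lem-H}, and then let $n\to\infty$ using (b).

For (d), the first claim is immediate. We have $L^n_\lambda=X_\lambda\vee E_n$ with $E_n=F\cap N_n'$ hyperfinite, so (c) gives $I(N_n|L^n)\le I(F|X)$. Conversely, $I(N_n|L^n)\ge I(N_m|L^n)$ for $n\ge m$, and the right side tends to $I(N_m|X)$ by Lemma~\ref{lem-H}. Now let $m\to\infty$.

For (e), the map $x\Psi\mapsto x\Phi$, $x\in Z$, extends by zero to a partial isometry $V$ intertwining the representations. The required probe is $V^*\theta(\cdot)V+\tau(\cdot)(1-V^*V)$.
\end{proof}

\subsection{The QNEC Is Local}

We call $\phi$ \emph{regular} if it agrees on $D$ with a normal state $\psi$ of the vacuum representation such that
\be\label{eq-regular}
\Srel(\psi\|\omega;M_0)<\infty,\qquad I^\psi_{01}(C|B)<\infty .
\ee
This is a condition on $\phi$ in the ball alone. The first part says that the state there can be completed at finite cost.\footnote{For example, the thermal state of a free massive scalar is a Gaussian mixture of coherent states built on smooth classical solutions. Cutting off their Cauchy data smoothly outside $D$ gives $\psi$. By convexity and monotonicity, its relative entropy is at most $2\pi$ times the mean classical boost energy in a wedge containing $W_0$~\cite{CLR}, which is finite.} By~\eqref{eq-cmi}, the second is the UV condition that the entropy variations of $B_\lambda$ and $W_\lambda$ differ by a finite amount. Fix any such $\psi$, and define
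\be\label{eq-q}
q_O(\lambda)=\Srel(\psi\|\omega;M_\lambda)-I^\psi_{\lambda1}(C|B)+I^\phi_{\lambda1}(R|B).
\ee

To interpret this, recall the usual dictionary~\cite{CTT,CF}:
\be
\Srel(\psi\|\omega;M_\lambda)=K(\lambda)-S_\psi(W_\lambda)+\text{const},
\ee
where $K''$ is the right side of~\eqref{eq-qnec} evaluated in $\psi$. Since $\psi$ and $\phi$ agree on $D$, they have the same $K''$ and the same $S(B_\lambda)$. Then~\eqref{eq-cmi} gives
\be\label{eq-dict}
q_O(\lambda)=K(\lambda)-S_\phi(O_\lambda)+\text{const}.
\ee
So convexity of $q_O$ is the QNEC~\eqref{eq-qnec} for the region $O_\lambda$ in the state $\phi$. This dictionary is not used in any proof.

When $O=W$ and $\phi=\psi$, $q_O$ is the usual relative entropy. When $R$ is trivial, $O_\lambda$ is the bounded region $B_\lambda$, and we write $q_B$. By Lemma~\ref{lem-I}(c), $q_O$ is unchanged if a piece common to $C$ and $R$ is absorbed into $B$, provided $\psi$ and $\phi$ agree on the enlarged ball.

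\begin{theorem}\label{thm-local}
Assume (A1)--(A3). For every system in a regular state and every hyperfinite $R\subset D'$, the function $q_O:[0,1]\to(-\infty,\infty]$ is convex. It is finite if $I^\phi_{01}(R|B)<\infty$.
\end{theorem}

The proof removes $C$ from the wedge a few qubits at a time. Removing qubits generally costs infinite energy, so we approximate the operation by smooth ones. Their cost is finite and affine in $\lambda$, so it does not affect convexity. Let $\Psi\in\mathcal H$ represent $\psi$ on $M_0$.

\begin{lemma}\label{lem-swap}
Let $N\subset M_1$ be a matrix algebra, $L_\lambda=M_\lambda\cap N'$, and $\theta:Q\to M_0'\vee N$ a probe. Then
\be\label{eq-F}
\Srel(\psi\|\omega;M_\lambda)+H(N|L_\lambda)-H(\theta|L_\lambda)
\ee
is convex on $[0,1]$, with the conditional entropies taken in $\Psi$.
\end{lemma}

\begin{proof}
Introduce a copy $\tilde N$ of $N$, acting on an ancilla in a pure state $e$. Let $w\in N\otimes\tilde N$ be the swap. The probe $\tilde\theta=w\theta(\cdot)w^*$ takes values in $M_0'\otimes\tilde N$, so it commutes with $M_0$. For a unitary $z\in M_1\otimes\tilde N$, let $\psi_z$ be the state of $z(\Psi\otimes e)$, and put
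\be
F_z(\lambda)=\Srel(\psi\|\omega;M_\lambda)+H(\tilde N|M_\lambda)_z-H(\tilde\theta|M_\lambda)_z ,
\ee
where the subscript means evaluation in $\psi_z$.

Call $z$ smooth if its orbit under conjugation by the $ax+b$ group is smooth in norm. We first show that $F_z$ is convex for smooth $z$. Let $\tilde\omega=\omega\otimes\Tr$. On $M_\lambda\otimes\tilde N$, the Connes cocycle of $\tilde\omega(z\cdot z^*)$ relative to $\tilde\omega$ is $z^*\Delta_\lambda^{it}z\Delta_\lambda^{-it}$. It is norm-differentiable, with bounded self-adjoint generator
\be
h_\lambda=-i\,z^*\frac{d}{dt}\,\Delta_\lambda^{it}z\Delta_\lambda^{-it}\Big|_{t=0}\in M_\lambda\otimes\tilde N .
\ee
By~\eqref{eq-borchers}, $h_\lambda$ is affine in $\lambda$.

The cocycle identifies $\tilde\omega(z\cdot z^*)$ with Araki's perturbation $\tilde\omega^{h_\lambda}$. For bounded $h$ one has $\Srel(\chi\|\tilde\omega^h)=\Srel(\chi\|\tilde\omega)-\chi(h)$~\cite{Araki,OP}. Together with unitary invariance, this gives
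\be\label{eq-affine}
\Srel(\psi_z\|\tilde\omega;M_\lambda\otimes\tilde N)=\Srel(\psi\|\omega;M_\lambda)-\ell(\lambda),
\ee
where $\ell(\lambda)=(\psi\otimes e)(h_\lambda)$ is affine.

Let $\chi_z$ be the state on $M_0\otimes Q$ defined by $\psi_z$ and $\tilde\theta$. Use~\eqref{eq-chain} once to remove $\tilde N$ from~\eqref{eq-affine}, and once more to add $Q$:
\begin{align}
&\Srel(\chi_z\|\omega\otimes\Tr;M_\lambda\otimes Q)\nonumber\\
&\qquad=\Srel(\psi_z\|\omega;M_\lambda)-H(\tilde\theta|M_\lambda)_z\nonumber\\
&\qquad=F_z(\lambda)-\ell(\lambda).
\end{align}
This is finite at $\lambda=0$, so it is convex by the wedge QNEC. Hence $F_z$ is convex.

Next we approximate the swap. Write $w=e^{ia}$ with $a\in N\otimes\tilde N$ self-adjoint. The group elements $U_s\Delta_1^{it}$ with $s>0$ map $M_1$ into itself. They form an open set whose closure contains the identity. Average the conjugates of $a$ against smooth probability densities, compactly supported in this set and concentrating at the identity. This gives uniformly bounded, smooth, self-adjoint $a_j\in M_1\otimes\tilde N$ converging strongly to $a$.

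The unitaries $z_j=e^{ia_j}$ are then smooth and converge strongly to $w$. Thus $\psi_{z_j}$ and $\chi_{z_j}$ converge in norm. By Lemma~\ref{lem-H}, $F_{z_j}\to F_w$ pointwise, so $F_w$ is convex.

Finally, $M_\lambda=L_\lambda\otimes N$. After the swap, $N$ is in the pure state $e$ and is uncorrelated with everything else, while $\tilde N$ holds the former contents of $N$. Therefore $F_w$ equals~\eqref{eq-F}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-local}]
Let matrix algebras $N_n$ increase to $C$, and put $L^n_\lambda=M_\lambda\cap N_n'$. Let $Q\subset R$ be a matrix algebra. Since $\Phi$ and $\Psi$ agree on $B_0$, Lemma~\ref{lem-I}(e) gives a probe $\theta:Q\to B_0'$ on $\mathcal H$ that reproduces the state $\phi$ on $B_0\otimes Q$.

By (A2), $B_0'=M_0'\vee C$. So by Lemma~\ref{lem-I}(b), $\theta$ is a strong limit of probes $\theta_m$ of $M_0'\vee N_m$. For $n\ge m$, apply Lemma~\ref{lem-swap} to $N_n$ and $\theta_m$, and subtract the values of the conditional entropies at $\lambda=1$. We find that
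\be
\Srel(\psi\|\omega;M_\lambda)-I^\psi_{\lambda1}(N_n|L^n)+I^\psi_{\lambda1}(\theta_m|L^n)
\ee
is convex. We now take three pointwise limits, each of which preserves convexity.

First let $n\to\infty$. By (A2) and Lemma~\ref{lem-I}(d), the middle term tends to $-I^\psi_{\lambda1}(C|B)$, which is finite by~\eqref{eq-regular}. By Lemma~\ref{lem-H}, the last term tends to $I^\psi_{\lambda1}(\theta_m|B)$.

Second, let $m\to\infty$. By norm continuity the last term tends to $I^\phi_{\lambda1}(Q|B)$.

Third, let $Q$ increase to $R$. The limit is $q_O$. The finiteness claim follows from $0\le I_{\lambda1}\le I_{01}$.
\end{proof}

\subsection{Removing the Regulators}

Let $O_\lambda$ now be unbounded. Let $R_n$ be the hyperfinite algebras of bounded regions increasing to $O_\lambda\setminus D$, and let $\bar R_n$ do the same for the complementary region $\bar O_\lambda$. These commute with each other and with $D$. Write $R$ and $\bar R$ for the algebras they generate.

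Inside the ball, the complement has the increasing family of algebras $\bar B_\lambda=D\cap B_\lambda'$. We define $\bar I_{\lambda\mu}(\,\cdot\,|\bar B)$ like $I_{\lambda\mu}$, with $\lambda$ and $\mu$ exchanged. Set
\be
J_{\lambda\mu}=I^\phi_{\lambda\mu}(D'|B).
\ee
By Lemma~\ref{lem-I}(e), this depends only on the state in $D$. In density-matrix terms $J=\delta S(\bar B)-\delta S(B)$. We assume the UV condition $J_{01}<\infty$, and define
\be
I^-=I^\phi(R|B),\qquad I^+=J-\bar I^\phi(\bar R|\bar B).
\ee

A \emph{box regulator} is a sequence of systems with regular states $\phi_L$, together with hyperfinite algebras $R^L$ describing the region out to the wall. For each $n$ and all large $L$, the system represents $D\vee R_n\vee\bar R_n$ normally, and $R^L$ contains $R_n$ and commutes with $D\vee\bar R_n$.

The boundary conditions are arbitrary. We ask only that the walls have no local effect in the limit. That is, $\phi_L\to\phi$ in norm on each $D\vee R_n\vee\bar R_n$, and the ball quantities $J$ and $q_B$ converge pointwise to those of $\phi$, the latter up to affine functions.

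\begin{theorem}\label{thm-ir}
Assume (A1)--(A3), and let $\phi$ be regular with $J_{01}<\infty$.

(a) The functions $q$ of the finite regions $B_\lambda\vee R_n$ increase to the finite convex function $q_B+I^-_{\lambda1}$. This depends on the exhaustion only through $R$.

(b) For any box regulator, $I^{\phi_L}_{\lambda1}(R^L|B)$ has a pointwise convergent subsequence. For every such limit $I^{\rm box}$, the function $q_B+I^{\rm box}_{\lambda1}$ is convex, and for all $\lambda\le\mu$,
\be\label{eq-sandwich}
I^-_{\lambda\mu}\le I^{\rm box}_{\lambda1}-I^{\rm box}_{\mu1}\le I^+_{\lambda\mu}.
\ee

(c) Suppose $R$ and $\bar R$ are hyperfinite, $R\vee\bar R=D'$, and Haag duality holds: $(\bar B_\lambda\vee\bar R)'=B_\lambda\vee R$. Then $I^+=I^-$, so all these regulators agree.
\end{theorem}

By~\eqref{eq-cmi}, the bounds~\eqref{eq-sandwich} say that
\be\label{eq-sandS}
\delta S_{\rm finite}(O)\le\delta S_{\rm box}(O)\le\delta S_{\rm finite}(\bar O).
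\ee

\begin{proof}
Part (a) follows from Theorem~\ref{thm-local}, Lemma~\ref{lem-I}(b), and the bound $I(R|B)\le J$.

For (b), the functions $I^{\phi_L}_{\lambda1}(R^L|B)$ are monotone in $\lambda$ and bounded by $J^L_{01}$, where $J^L$ is the value of $J$ in $\phi_L$. Helly's selection theorem gives a convergent subsequence. Theorem~\ref{thm-local} holds in each box, so the limit is convex. Note also that $I_{\lambda\mu}=I_{\lambda1}-I_{\mu1}$ for hyperfinite algebras, by Lemma~\ref{lem-I}(a,b).

For the lower bound, take a matrix algebra $N\subset R_n$. For large $L$ we have $I^{\phi_L}(R^L|B)\ge I^{\phi_L}(N|B)$, and the right side tends to $I^\phi(N|B)$. The supremum over $N$ and $n$ is $I^-$.

For the upper bound, take a matrix algebra $N\subset\bar R_n$ and work in the $L$th system. By (A3), $D'$ is a hyperfinite type III factor, and hence so is $E=D'\cap N'\supset R^L$. Since $\bar B_\lambda'\cap N'=B_\lambda\vee E$, the duality in Lemma~\ref{lem-H} gives
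\be\label{eq-dual}
\bar I(N|\bar B)=I(N|B\vee E).
\ee
Then by Lemma~\ref{lem-I}(c),
\begin{align}
I(R^L|B)+\bar I(N|\bar B)&\le I(E|B)+I(N|B\vee E)\nonumber\\
&=J^L .
\end{align}
Let $L\to\infty$, and take the supremum over $N$ and $n$.

For (c), put $X_\lambda=B_\lambda\vee R$ and let matrix algebras $N_n$ increase to $\bar R$. The hypotheses give $X_\lambda\vee\bar R=\bar B_\lambda'$ and $(X_\lambda\vee\bar R)\cap\bar R'=X_\lambda$. Apply~\eqref{eq-dual} to $N_n$, and then Lemma~\ref{lem-I}(d) and (c):
\be
\bar I(\bar R|\bar B)=I(\bar R|B\vee R)=J-I(R|B).
\ee
This is the statement $I^+=I^-$.
\end{proof}

\section{An Example}\label{sec-example}

Take a two-dimensional CFT of central charge $c$ at temperature $\kappa/2\pi$. With $v=t+x$, the state has
\be
2\pi\langle T_{vv}\rangle=\frac{c\kappa^2}{24}.
\ee
The region is the half-line to the right of a point, which we move along $v$. We compute with the standard twist-field formulas~\cite{CC}, dropping terms independent of $v$.

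\subsection{Bound the Region}

If the region ends at null coordinate $b$, then
\be
S=\frac c6\log\sinh\frac{\kappa(b-v)}2 .
\ee
As $b\to\infty$, $S'$ increases to $-c\kappa/12$ and $S''\to0$. For the complementary half-line the same procedure gives $S'\to+c\kappa/12$. So~\eqref{eq-sandS} becomes
\be\label{eq-range}
-\frac{c\kappa}{12}\le S'_{\rm box}\le\frac{c\kappa}{12}.
\ee

\subsection{Enclose the System}

Now put the theory on $[-L,L]$, with the same conformal boundary condition at both walls. Unfolding gives a chiral circle of length $4L$, on which the point $(t,x)$ has images $v$ and $\bar v=2L+t-x$. Conformal transformations of the ground state are labeled by diffeomorphisms $F$ from this circle to the projective line. In such a state $2\pi\langle T_{vv}\rangle=-\frac c{12}\{F,v\}$, where the braces denote the Schwarzian derivative. The entropy between the point and the right wall is
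\be\label{eq-bcft}
S=\frac c{12}\log\frac{(F(v)-F(\bar v))^2}{F'(v)F'(\bar v)} .
\ee

Fix a number $v_0$ and choose
\be
F(v)=\begin{cases}
e^{\kappa v}, & |v|\le L/2,\\
-e^{\kappa v_0}+\eta\, e^{\kappa(v-2L)}, & |v-2L|\le L/2 .
\end{cases}
\ee
For small $\eta>0$ the two image arcs are disjoint, so $F$ extends to a diffeomorphism. Each chirality is exactly thermal in the middle half of the box. Correlations between the chiralities are controlled by cross-ratios of order $\eta$. So if $\eta\to0$ fast enough as $L\to\infty$, these pure states become thermal on every fixed region.

In that limit~\eqref{eq-bcft} gives
\begin{align}
S'&=\frac{c\kappa}{12}\tanh\frac{\kappa(v-v_0)}2,\nonumber\\
S''&=\frac{c\kappa^2}{24}\operatorname{sech}^2\frac{\kappa(v-v_0)}2 .
\end{align}
The QNEC holds for every $v_0$. As $v_0$ varies, $S'$ fills the interior of the range~\eqref{eq-range}, and sending $v_0\to\pm\infty$ with $L$ reaches the endpoints. Hence the bounds~\eqref{eq-sandwich} are sharp.

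The agreement between the two regulators found in~\cite{Leichenauer} is therefore not general. Even $S''$ depends on what happens near the walls. The finite-region limit gives only $\langle T_{vv}\rangle\ge0$, whereas this box saturates the QNEC at $v=v_0$. The saturation is an instance of the identity $2\pi\langle T_{vv}\rangle=S''+\frac6cS'^2$ for conformal vacua~\cite{WallGSL}.

\section{Discussion}

We have shown that the wedge QNEC implies the QNEC for every region that looks like a null cut near the deformation. This covers bounded regions in massive theories, theories with walls, and regular states outside the vacuum representation. Both regulators of~\cite{Leichenauer} therefore preserve the QNEC without any appeal to holography. Since only (A1)--(A3) were used, the results also hold on any bifurcate Killing horizon where these axioms hold, with the Hartle--Hawking state in place of the vacuum.

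In the holographic setting, Ref.~\cite{Leichenauer} also left open whether a box always preserves the formula for the first variation of the area. The possible obstruction is a term $\int p_\mu\delta X^\mu$ on the edge where the extremal surface meets the bounding brane~\cite{Takayanagi}, with $p_\mu$ the outward momentum of the area functional. The classical transversality condition removes it. The edge is free to slide along the brane, so extremality makes $p_\mu$ annihilate every vector tangent to the brane. In a smooth family of surfaces ending on the brane, $\delta X^\mu$ is such a vector. The term thus vanishes for every box size.

Our results have three limitations. First, the UV conditions~\eqref{eq-regular} and $J_{01}<\infty$ are assumptions on the state in the ball, which we have not derived from the axioms. Second, as in~\cite{CF,Faulkner}, the axioms contain no stress tensor. The theorems hold for every admissible $\psi$, but the identification of $q_O''$ with the difference of the two sides of~\eqref{eq-qnec}, and hence its independence of $\psi$, rests on the dictionary~\eqref{eq-dict}.

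Third, the cut must lie locally on a Killing horizon, which excludes the wormhole throat of~\cite{IMM}. The convergence of $I$ and the bounds~\eqref{eq-sandwich} do not use (A1), so they still apply there. A proof of convexity at such a throat, outside holography, remains open.

\end{document}
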